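# Sets of reals of size continuum in the Miller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haberl, Szewczak and Zdomskyy proved that the Miller model has no concentrated set of size $\omega_2$, and later that it has no universally meager set of that size. We strengthen these results to a characterization. In the Miller model, $X\subseteq 2^\omega$ has size $\omega_2$ if and only if it is everywhere nonmeager on every vertical line of some topological copy of $2^\omega\times\omega^\omega$. Equivalently, $X$ minus a countable set maps continuously onto $\omega^\omega$. The second characterization also holds in the Laver and Mathias models. We also answer a problem of the same authors by forcing arbitrarily large concentrated $\gamma$-sets.

## 1. Introduction

Write $\mathcal N=\omega^\omega$. The *Miller model* is the extension of a model of CH by the countable support iteration of Miller forcing of length $\omega_2$. It satisfies $\mathfrak d=\mathfrak c=\omega_2$.

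An uncountable $X\subseteq2^\omega$ is *concentrated* if it has a countable subset $D$ such that $X\setminus U$ is countable for every open $U\supseteq D$. A set $X$ is *perfectly meager* if $X\cap P$ is meager in $P$ for every perfect $P$. It is *universally meager* if all its Borel isomorphic images in $2^\omega$ are meager. Universally meager sets are perfectly meager.

### Previous results

The main theorem of Haberl, Szewczak and Zdomskyy [HSZ1] says that the Miller model has no concentrated set of size $\omega_2$.

The strongest subsequent result I know is due to the same authors [HSZ2]: in the Miller model, every universally meager set has size at most $\omega_1$. Bartoszyński [Ba] had shown that perfectly meager sets are universally meager in this model. So the result says:

> $(*)$ In the Miller model, every set of size $\omega_2$ is nonmeager in some perfect set.

As shown in [HSZ2], this bounds the sizes of concentrated sets, Rothberger sets, totally imperfect Hurewicz sets and strong measure zero sets. The measure analogue fails: Goto [Go] found a universally null set of size $\omega_2$ in the Miller model.

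Miller [Mi1] proved that in the Sacks model every set of reals of size $\mathfrak c$ maps continuously onto $[0,1]$. That statement is false whenever $\mathfrak d=\mathfrak c$. In the Laver model, Miller and Tsaban [MT] showed that every set of size $\mathfrak c$ has an unbounded Borel image in $\mathcal N$.

### New results

**Theorem A.** *In the Miller model, the following are equivalent for $X\subseteq 2^\omega$.*

1. *$|X|=\omega_2$.*
2. *There is a topological embedding $e:2^\omega\times\mathcal N\to2^\omega$ such that, for every $y\in2^\omega$, the set $\{z:e(y,z)\in X\}$ is nonmeager in every nonempty open subset of $\mathcal N$.*
3. *There are a countable $Q\subseteq2^\omega$ and a continuous $f:2^\omega\setminus Q\to\mathcal N$ with $f[X\setminus Q]=\mathcal N$.*

Each set $e[\{y\}\times\mathcal N]$ is a dense $G_\delta$ subset of its closure, which is perfect. So a single vertical line in (2) already gives $(*)$, and hence the main theorem of [HSZ1].

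The implication from (1) to (3) holds in many other models.

**Theorem B.** *Assume CH. Let $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ be a countable support iteration of proper forcings of size at most $\aleph_1$ with the Laver property. Suppose that, for stationarily many $\alpha$ of cofinality $\omega_1$, the iterand $\dot{\mathbb Q}_\alpha$ is Miller, Laver or Mathias forcing. Then in the extension every $X\subseteq2^\omega$ of size $\omega_2=\mathfrak c$ satisfies (3).*

For the Laver model, this improves an unbounded Borel image to all of $\mathcal N$.

Of the three problems in [HSZ1], the last two were solved in [HSZ2]. The next theorem answers the first, Problem 4.1, positively. We identify $\mathcal P(\omega)$ with $2^\omega$ and infinite subsets of $\omega$ with their increasing enumerations. The family of finite subsets of $\omega$ is $\mathrm{Fin}$.

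**Theorem C.** *For every uncountable cardinal $\kappa$, some ccc extension contains a set $X\subseteq[\omega]^\omega$ of size $\kappa$ with the following properties.*

- *(a) For every $f\in[\omega]^\omega$, only countably many $x\in X$ satisfy $x\le^*f$. Thus $X\cup\mathrm{Fin}$ is concentrated.*
- *(b) For every $f\in[\omega]^\omega$ there is $g\in[\omega]^\omega$ such that, whenever $x\in X$ and $x\not\le^*f$, the set $\{i:x(i)>f(i)\}$ meets all but finitely many intervals $[g(n),g(n+1))$.*
- *(c) $X\cup\mathrm{Fin}$ is a $\gamma$-set.*

### Strength and sharpness of Theorem A

The conclusion of $(*)$ does not characterize the sets of size $\omega_2$, since the Miller model has nonmeager sets of size $\omega_1$.

Nor does Theorem A follow from a bound on the size of universally meager sets. That bound also holds in the Cohen model (see [HSZ2]), which contains a Luzin set of size $\omega_2$. No Luzin set satisfies (2): all but countably many of the disjoint $G_\delta$ sets $e[\{y\}\times\mathcal N]$ are meager, and so meet it in a countable set.

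One cannot omit $Q$ in (3), or replace $\mathcal N$ by $2^\omega$ in (2). Either change would give a continuous map of $X$ onto $2^\omega$. But in ZFC there is a set $X$ of size $\mathfrak d$ with a countable subset $D$ such that every relatively closed subset of $X$ missing $D$ has size less than $\mathfrak d$ (see [Ts]). Such an $X$ has no continuous map onto $2^\omega$: consider the preimage of a perfect set missing the image of $D$.

### Method and credits

The main new step is that a real first appearing at stage $\delta$ of the Miller iteration *continuously determines* the generic reals on the support of a suitable condition. This turns a name for the real into a topological embedding.

Lemma 3.1 is a form of Laver's approximation lemma [La], whose Miller version is in [Zd]. Lemma 5.1 is a relative form of the usual fusion argument for the Laver property (cf. [La, Mi2]). Proposition 6.1 is modelled on results for iterated Sacks forcing [Mi1, Ka, CP], and reads names by Borel functions as in [Za]. Lemma 5.3 plays the role that property $(\dagger)$ plays in [HSZ2].

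## 2. Preliminaries

Borel sets and maps are reinterpreted in extensions through their codes. We use $\Pi^1_1$ absoluteness and the absoluteness of meagerness of Borel sets freely.

### Trees

Our trees consist of strictly increasing finite sequences of integers. A *Miller tree* is a nonempty tree in which every node has a splitting extension and every splitting node has infinitely many immediate successors. Write $\mathrm{succ}_T(s)=\{k:s^\frown k\in T\}$, and let $T_t$ be the set of nodes of $T$ comparable with $t$. The *children* of a splitting node are its minimal proper splitting extensions.

A *Laver tree* is a Miller tree in which all nodes extending the stem split. We identify a Mathias condition $(s,A)$ with the Laver tree that has stem $s$ and continues with all increasing sequences from $A$. All three forcings are ordered by inclusion, and $\dot m$ names the generic branch. Laver and Mathias forcing have *pure decision*: a name for a member of a given finite set can be decided without changing the stem [BJ, Chapter 7].

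For a Miller tree $T$, let $T\langle\emptyset\rangle$ be its stem. Let $T\langle\sigma^\frown i\rangle$ be the $i$-th child of $T\langle\sigma\rangle$ in lexicographic order. Then
$$c\mapsto T\langle c\rangle=\bigcup_iT\langle c{\restriction}i\rangle$$
is a homeomorphism of $\mathcal N$ onto $[T]$.

Enumerate $\omega^{<\omega}$ as $\sigma_0,\sigma_1,\dots$ so that $\sigma$ precedes $\sigma^\frown i$, which precedes $\sigma^\frown(i+1)$. Put $N_n(T)=\{T\langle\sigma_i\rangle:i\le n\}$. Write $T'\le_nT$ if $T'\subseteq T$ and all nodes of $N_n(T)$ split in $T'$. In that case $T'\langle\sigma_i\rangle=T\langle\sigma_i\rangle$ for $i\le n$.

The *$n$-free cones* of $T$ are the trees $T_{s^\frown k}$ such that $s\in N_n(T)$, $k\in\mathrm{succ}_T(s)$, and no node of $N_n(T)$ extends $s^\frown k$. They form a maximal antichain below $T$. If we keep infinitely many of them at each $s\in N_n(T)$ and strengthen each one arbitrarily, their union is a condition $\le_nT$.

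With these orders Miller forcing satisfies Axiom A, and limits of fusion sequences are intersections. Deciding a name on every free cone and applying the pigeonhole principle gives the following.

**(M)** If $E$ is finite and $T\Vdash\dot a\in E$, then there are $T'\le_nT$ and $E'\subseteq E$ with $|E'|\le n+1$ and $T'\Vdash\dot a\in E'$.

### Iterations

Let $G$ be generic over a model $V$ of CH for a countable support iteration, of length $\omega_2$, of proper forcings of size at most $\aleph_1$. We use these standard facts; see [Ab], [BJ, Chapter 6] and, for (S2), the proof of [BS, Lemma 5.10].

- **(S1)** Cardinals are preserved. For $\alpha<\omega_2$, the model $V[G_\alpha]$ satisfies CH, and $V[G]$ is its extension by a countable support iteration of the remaining iterands.
- **(S2)** If $h\in V[G]$ maps reals to reals, then there is a club $C\subseteq\omega_2$ in $V$ such that $h{\restriction}V[G_\alpha]\in V[G_\alpha]$ for every $\alpha\in C$ of cofinality $\omega_1$.
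- **(S3)** Miller, Laver and Mathias forcing have the Laver property. Countable support iterations of proper forcings preserve it.

The *Laver property* says the following. If $(E_i)$ is a ground model sequence of finite sets and $a\in\prod_iE_i$ is in the extension, then there is a ground model sequence $(L(i))$ with $a(i)\in L(i)\subseteq E_i$ and $|L(i)|\le2^i$ for all $i$.

## 3. Reading a generic branch from a new real

Let $m,w\in\mathcal N$. A *$w$-slalom along $m$* is a sequence $L$ such that $L(i)$ is a nonempty set of at most $w(i)$ binary sequences of length $m(i)$. It *captures* $x\in2^\omega$ if $x{\restriction}m(i)\in L(i)$ for all $i$.

A *guessing system* on a Miller tree $T$ assigns to each splitting node $s$ a finite nonempty set $U_s\subseteq2^\omega$ and a function $\ell_s:\mathrm{succ}_T(s)\to\omega$ tending to infinity. A real $x$ is *guessed along* $m\in[T]$ if, for every splitting node $s\subseteq m$, it agrees with some member of $U_s$ on the first $\ell_s(m(|s|))$ coordinates.

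In Lemmas 3.1, 3.4 and 3.5, $\mathbb Q$ is Miller, Laver or Mathias forcing, $w\in V$, and $T\in\mathbb Q$ forces that $\dot L$ is a $w$-slalom along $\dot m$. We say that $T'\le T$ *guarantees* a statement about $x$ and $m$ if it holds whenever:

- $H\ni T'$ is $\mathbb Q$-generic over $V$, with generic branch $m$; and
- $x$ is a real captured by $\dot L^H$, in any further forcing extension of $V[H]$.

**Lemma 3.1.** *There are $T'\le T$ and a guessing system on $T'$ such that $T'$ guarantees that $x$ is guessed along $m$. For Miller forcing we can require $T'\le_nT$, for any given $n$.*

*Proof.* First we find $T^1\le T$ such that, for every splitting node $s$ of $T^1$, the condition $T^1_{s^\frown k}$ decides $\dot L(|s|)$ for all but finitely many successors $k$.

For Miller forcing, strengthen every $n$-free cone $T_{s^\frown k}$ to decide $\dot L(|s|)$. Do the same to the $0$-free cones of each resulting condition, and continue for $\omega$ rounds. The stems of all these conditions generate $T^1\le_nT$.

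For the other two forcings, note that $T_{s^\frown k}$ forces $\dot L(|s|)\subseteq2^k$, so pure decision applies. For Laver forcing, apply it by recursion on $|s|$. For Mathias forcing, choose the new infinite set $k_0<k_1<\cdots$ recursively. After choosing $k_j$, shrink the remaining infinite set to handle $s^\frown k_j$ for the finitely many $s$ whose entries beyond the stem are among $k_0,\dots,k_{j-1}$.

Write the value decided by $T^1_{s^\frown k}$ as $\{v_{s,k,i}{\restriction}k:i<w(|s|)\}$, with $v_{s,k,i}\in2^\omega$. By compactness, every infinite set of successors of $s$ has an infinite subset $B_s$ along which each $v_{s,k,i}$ is defined and converges to some $u_{s,i}$.

For Miller and Laver forcing, keep at $s$ only the successors in $B_s$, together with the finitely many needed to preserve $N_n(T)$ in the Miller case. For Mathias forcing, choose the sets $B_s$ to be decreasing along an enumeration of the splitting nodes, and shrink the infinite set to a pseudo-intersection of them. In each case we get $T'\le T^1$ with $\mathrm{succ}_{T'}(s)\subseteq^*B_s$ at all its splitting nodes.

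Let $U_s=\{u_{s,i}:i<w(|s|)\}$. For $k\in B_s$, let $\ell_s(k)$ be the largest $l\le k$ such that $v_{s,k,i}{\restriction}l=u_{s,i}{\restriction}l$ for all $i$. For other $k$, let $\ell_s(k)=0$. This system is as required. ∎

A *scheme* is a sequence $\pi=(Q_j,n_j)_{j\in\omega}$ such that $Q_0\subseteq Q_1\subseteq\cdots$ are finite subsets of $2^\omega$, $n_0<n_1<\cdots$, and distinct points of $Q_j$ have distinct restrictions to $n_j$. Put
$$Q_\pi=\bigcup_jQ_j,\qquad D_\pi(x)=\{j\ge1:\ x{\restriction}n_j\ne u{\restriction}n_j\text{ for all }u\in Q_{j-1}\}.$$
The map $D_\pi:2^\omega\to\mathcal P(\omega)$ is continuous.

**Lemma 3.2.** *If $x\notin Q_\pi$, then $D_\pi(x)$ is infinite.*

*Proof.* Otherwise, for all large $j$ there is $u_j\in Q_{j-1}$ with $u_j{\restriction}n_j=x{\restriction}n_j$. The points $u_j,u_{j+1}\in Q_j$ agree below $n_j$, so they are equal. The eventual value of $u_j$ is $x$, so $x\in Q_\pi$. ∎

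Fix a guessing system on a Miller tree $T'$. An *admissible sequence* consists of finite nonempty sets $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ of splitting nodes of $T'$, and a scheme $\pi=(Q_j,n_j)_j$ with $Q_j=\bigcup_{s\in\Sigma_j}U_s$, such that:

- (i) $\Sigma_0$ is closed under splitting predecessors;
- (ii) every $t\in\Sigma_{j+1}\setminus\Sigma_j$ is a child of some $s\in\Sigma_j$, and $\ell_s(t(|s|))\ge n_j$;
- (iii) every node of $\Sigma=\bigcup_j\Sigma_j$ has infinitely many children in $\Sigma$.

Such sequences can be built recursively: once $\Sigma_j$ and then $n_j$ are chosen, all but finitely many children of each $s\in\Sigma_j$ satisfy the inequality in (ii).

Let $T^*$ be the Miller tree generated by $\Sigma$. For $t\in\Sigma$, let $b(t)$ be the least $j$ with $t\in\Sigma_j$.

**Lemma 3.3.** *If $m\in[T^*]$ and $x$ is guessed along $m$, then*
$$D_\pi(x)\subseteq\{b(t):t\in\Sigma,\ t\subseteq m\}.$$

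*Proof.* By (i) and (ii), every splitting node of $T'$ along $m$ lies in $\Sigma$. Suppose $j\ge1$ is not in the set on the right. Let $s$ be the longest node of $\Sigma_{j-1}$ along $m$, and let $t$ be its child along $m$. Then $b(t)\ge j$, and hence $b(t)\ge j+1$. By (ii),
$$\ell_s(m(|s|))\ge n_{b(t)-1}\ge n_j.$$
So $x$ agrees below $n_j$ with a member of $U_s\subseteq Q_{j-1}$. Thus $j\notin D_\pi(x)$. ∎

Lemmas 3.2 and 3.3 apply equally in any extension. We use them in two ways.

Say that $R\subseteq2^{<\omega}\times\omega^{<\omega}$ *decodes $m$ from $x$* if
$$\{t:\exists i\ (x{\restriction}i,t)\in R\}$$
is an infinite set of initial segments of $m$.

**Lemma 3.4.** *For Miller forcing and any $n$, there are $T^*\le_nT$ and $R\in V$ such that $T^*$ guarantees: if $x\notin V$, then $R$ decodes $m$ from $x$.*

*Proof.* Take $T'\le_nT$ from Lemma 3.1. Build an admissible sequence with $\Sigma_0=N_n(T')$, adding exactly one new node $t_j$ at each step $j\ge1$. Bookkeeping ensures (iii). Then $T^*\le_nT$. Put
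$$R=\{(v,t_j):j\ge1,\ v\in2^{n_j},\ v\ne u{\restriction}n_j\text{ for all }u\in Q_{j-1}\}.$$
The set that $R$ associates to $x$ is $\{t_j:j\in D_\pi(x)\}$. It is infinite by Lemma 3.2, since $Q_\pi\subseteq V$. It consists of initial segments of $m$ by Lemma 3.3. ∎

For the second use, fix a bijection $j\mapsto\tau_j$ of $\omega\setminus\{0\}$ onto $\omega^{<\omega}$. For $y\in\mathcal N$, let $A_y=\{j:\tau_j\subseteq y\}$.

Given a scheme $\pi$, define $f_\pi:2^\omega\setminus Q_\pi\to\mathcal N$ as follows. Among the first $i+2$ elements of $D_\pi(x)$, take the least $j$ with $|\tau_j|>i$, and put $f_\pi(x)(i)=\tau_j(i)$. If there is no such $j$, put $f_\pi(x)(i)=0$. This map is continuous. Any $i+2$ distinct initial segments of $y$ include one of length greater than $i$. Hence
$$x\notin Q_\pi\ \text{ and }\ D_\pi(x)\subseteq A_y\quad\Longrightarrow\quad f_\pi(x)=y.\tag{3.1}$$

**Lemma 3.5.** *For each of the three forcings, there is a scheme $\pi\in V$ such that, for every $y\in\mathcal N\cap V$, some $T^y\le T$ guarantees: if $x\notin V$, then $f_\pi(x)=y$.*

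*Proof.* Take $T'$ from Lemma 3.1. Build an admissible sequence in which $\Sigma_0$ consists of the stem, and at step $j\ge1$ every node of $\Sigma_{j-1}$ receives exactly one new child. For Mathias forcing, use the same successor $k_j$ for all nodes at step $j$, with $k_1<k_2<\cdots$.

Let $T^y$ be generated by those $t\in\Sigma$ such that $b(s)\in A_y\cup\{0\}$ for all $s\in\Sigma$ with $s\subseteq t$. Each such $t$ has one such child for every $j\in A_y$ above $b(t)$. So $T^y$ is a Miller tree, and it is a Laver tree if $T'$ is. In the Mathias case it is the condition with infinite set $\{k_j:j\in A_y\}$.

By Lemma 3.3, $T^y$ guarantees $D_\pi(x)\subseteq A_y$. Now apply (3.1). ∎

## 4. Proof of Theorem B

Suppose that in $V[G]$ a set $X\subseteq2^\omega$ of size $\omega_2$ fails (3). For every scheme $\pi$, choose
$$y(\pi)\in\mathcal N\setminus f_\pi[X\setminus Q_\pi].$$
Schemes are coded by reals. By (S2) and stationarity, there is $\alpha$ such that $\mathbb Q_\alpha$ is one of our three forcings and the restriction of $\pi\mapsto y(\pi)$ to $V[G_\alpha]$ belongs to $V[G_\alpha]$.

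By (S1), there is $x\in X\setminus V[G_\alpha]$. Let $m$ be the generic branch added at stage $\alpha$, and let $w(i)=2^i$. The extension $V[G]$ of $V[G_{\alpha+1}]$ has the Laver property. So some $w$-slalom $L\in V[G_{\alpha+1}]$ along $m$ captures $x$.

Work in $V[G_\alpha]$. Choose a $\mathbb Q_\alpha$-name for $L$ that is forced to be a $w$-slalom along $\dot m$. For each $T\in\mathbb Q_\alpha$, Lemma 3.5 gives a scheme $\pi$ and a condition $T^{y(\pi)}\le T$. These conditions form a dense set in $V[G_\alpha]$, so one of them lies in the generic filter. For the corresponding $\pi$ we have $x\in X\setminus Q_\pi$ and $f_\pi(x)=y(\pi)$, a contradiction. ∎

## 5. Iterated Miller forcing

In Sections 5 and 6, $\mathbb P_\delta$ is the countable support iteration of Miller forcing of length $\delta\le\omega_2$, with generic reals $\dot m_\xi$. For a condition $p$, each $p(\xi)$ is a $\mathbb P_\xi$-name for a Miller tree, and it names the full tree when $\xi\notin\mathrm{supp}(p)$.

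For finite $F\subseteq\delta$, write $q\le_{F,n}p$ if $q\le p$ and $q{\restriction}\xi\Vdash q(\xi)\le_np(\xi)$ for all $\xi\in F$. We use two standard facts about Axiom A iterations [Bau, §7].

- **(I1)** Suppose $p_{i+1}\le_{F_i,n+i}p_i$ for all $i$, where the finite sets $F_i$ increase and their union contains the supports of all the $p_i$. Then there is a *fusion* $q$ with $q\le_{F_i,n+i}p_i$ for all $i$, and $q{\restriction}\xi\Vdash q(\xi)=\bigcap_ip_i(\xi)$ for all $\xi$.
- **(I2)** Given $p,F,n$ and an antichain $A$, some $q\le_{F,n}p$ is compatible with only countably many members of $A$.

**Lemma 5.1.** *Let $\eta\le\delta$, and let $\dot E$ be a $\mathbb P_\eta$-name for a hereditarily finite set. Suppose $p\in\mathbb P_\delta$ forces $\dot a\in\dot E$. For all $F,n$ there are $q\le_{F,n}p$ and a $\mathbb P_\eta$-name $\dot E'$ such that*
$$q\Vdash\ \dot a\in\dot E'\subseteq\dot E\ \text{ and }\ |\dot E'|\le(n+1)^{|F\setminus\eta|}.$$

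*Proof.* We induct on $d=|F\setminus\eta|$, for all $\eta$ and $\delta$ at once.

Suppose $d=0$. The conditions $r{\restriction}\eta$, where $r\le p$ decides $\dot a$, are dense below $p{\restriction}\eta$. Choose a maximal antichain of them. By (I2), some $q_0\le_{F,n}p{\restriction}\eta$ is compatible with only countably many of its members, say the conditions $r_i{\restriction}\eta$.

Let $q{\restriction}\eta=q_0$. For $\xi\ge\eta$, let $q(\xi)$ name $r_i(\xi)$ if $r_i{\restriction}\eta$ is in the generic filter, and $p(\xi)$ if there is no such $i$. Then $q$ has countable support and $q\le_{F,n}p$. It forces $\dot a$ to equal the value decided by the relevant $r_i$. This value has a $\mathbb P_\eta$-name, and we let $\dot E'$ name its singleton.

Suppose $d>0$, and let $\xi=\min(F\setminus\eta)$. The induction hypothesis for $\xi+1$ gives $q_1\le_{F,n}p$ and a $\mathbb P_{\xi+1}$-name $\dot E_1$ with
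$$q_1\Vdash\ \dot a\in\dot E_1\subseteq\dot E\ \text{ and }\ |\dot E_1|\le(n+1)^{d-1}.$$
Work in $V[G_\xi]$ with $q_1{\restriction}\xi\in G_\xi$. There $\dot E_1$ is a Miller name with finitely many possible values below $q_1(\xi)$. By (M), some $T\le_nq_1(\xi)$ leaves at most $n+1$ of them. Their union $E_2\subseteq E$ has size at most $(n+1)^d$.

Replace $q_1(\xi)$ by a name for $T$. This gives $q_2\le_{F,n}q_1$ forcing $\dot a\in\dot E_2$, where $\dot E_2$ is a $\mathbb P_\xi$-name. Since $F\cap\xi\subseteq\eta$, the case $d=0$ applies in $\mathbb P_\xi$ to $\dot E_2\in\mathcal P(\dot E)$. It gives $q_3\le_{F\cap\xi,n}q_2{\restriction}\xi$ forcing $\dot E_2=\dot E'$ for a $\mathbb P_\eta$-name $\dot E'$. Take $q=q_3{}^\frown(q_2{\restriction}[\xi,\delta))$. ∎

**Lemma 5.2.** *Let $\beta<\delta$, and suppose $p\Vdash\dot x\in2^\omega\setminus V[\dot G_\beta]$. For all $F,n$ there are $q\le_{F,n}p$ and a $\mathbb P_\beta$-name $\dot R$ such that $q$ forces that $\dot R$ decodes $\dot m_\beta$ from $\dot x$.*

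*Proof.* Build a sequence as in (I1) with $p_0=p$, $F_0=F$ and $|F_i|\le|F|+i$, using bookkeeping to cover the supports. At step $i$, apply Lemma 5.1 with
$$\eta=\beta+1,\qquad\dot a=\dot x{\restriction}\dot m_\beta(i),\qquad\dot E=2^{\dot m_\beta(i)}.$$
Let $w(i)=(n+i+1)^{|F|+i}$. We obtain a fusion $q_1\le_{F,n}p$ and a $\mathbb P_{\beta+1}$-name $\dot L$ such that $q_1$ forces that $\dot L$ is a $w$-slalom along $\dot m_\beta$ capturing $\dot x$. That $\dot L$ is such a slalom is already forced by $q_1{\restriction}(\beta+1)$.

In $V[G_\beta]$, with $q_1{\restriction}\beta\in G_\beta$, apply Lemma 3.4 to $q_1(\beta)$, $\dot L$ and $n$. Let $\dot T^*$ and $\dot R$ name the results. Obtain $q$ from $q_1$ by replacing $q_1(\beta)$ with $\dot T^*$. ∎

For $q\in\mathbb P_\delta$ and $\xi<\delta$, let $\dot c^{\,q}_\xi$ name the position of $\dot m_\xi$ in the tree $q(\xi)$. That is, it is a $\mathbb P_{\xi+1}$-name for an element of $\mathcal N$ with
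$$q{\restriction}(\xi+1)\Vdash\dot m_\xi=q(\xi)\langle\dot c^{\,q}_\xi\rangle.$$

**Lemma 5.3.** *Let $q\in\mathbb P_\delta$, let $S\subseteq\delta$ be countable and nonempty, and let $C\subseteq\mathcal N^S$ be a nonmeager Borel set. Then some $r\le q$ forces $(\dot c^{\,q}_\xi)_{\xi\in S}\in C$.*

*Proof.* Identify $\mathcal N$ homeomorphically with the set of binary sequences containing infinitely many ones. Then $\mathcal N^S$ is a dense $G_\delta$ subset of $2^{S\times\omega}$. So $C$ is comeager in a basic clopen set $O$, given by fixing the values on a finite set $I_0$.

There are $z\in O$ and finite sets $I_1,I_2,\ldots\subseteq S\times\omega$, with $I_0,I_1,\dots$ pairwise disjoint, such that
$$\text{every point agreeing with $z$ on $I_0$ and on infinitely many $I_k$ lies in $C$.}\tag{5.1}$$
To see this, take decreasing dense open subsets $O_k$ of $O$ whose intersection lies in $C$. At step $k$, treat in turn the finitely many assignments on $I_1\cup\dots\cup I_{k-1}$. This gives $I_k$ and $z{\restriction}I_k$ such that every point of $O$ agreeing with $z$ on $I_k$ lies in $O_k$. Statement (5.1) persists in extensions.

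Say that $c\in\mathcal N$ *$\xi$-matches at $k$* if, as a binary sequence, it satisfies $c(i)=z(\xi,i)$ whenever $(\xi,i)\in I_k$. For $\xi\le\delta$, let $\dot A_\xi$ be a $\mathbb P_\xi$-name for
$$\{k:\ \dot c^{\,q}_\eta\text{ $\eta$-matches at $k$ for all }\eta\in S\cap\xi\}.$$
Fix an injection $\nu:S\to\omega\setminus\{0\}$. We define $r\le q$ recursively so that $r{\restriction}\xi$ forces that $\dot A_\xi$ is infinite and contains $0$. Note that $A_0=\omega$. For $\xi\notin S$, put $r(\xi)=q(\xi)$.

For $\xi\in S$, work in $V[G_\xi]$ with $r{\restriction}\xi\in G_\xi$. Consider the set of $c\in\mathcal N$ that $\xi$-match at the first $\nu(\xi)$ elements of $A_\xi$ and at infinitely many elements of $A_\xi$. Since the $I_k$ are finite and disjoint, this is a dense $G_\delta$ subset of a nonempty clopen set. Its image under $c\mapsto q(\xi)\langle c\rangle$ is therefore a Borel set not covered by any $\sigma$-compact subset of $\mathcal N$.

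By Kechris's theorem, every such Borel set contains $[T]$ for a superperfect tree $T$ [Ke, §21.F]. We can thin $T$ to a Miller tree. Let $r(\xi)$ name this subtree of $q(\xi)$. Then $r{\restriction}(\xi+1)$ forces that $\dot A_{\xi+1}$ is infinite and contains the first $\nu(\xi)$ elements of $\dot A_\xi$.

At a limit $\lambda\le\delta$, the function $r{\restriction}\lambda$ is a condition, since its support lies in $S\cup\mathrm{supp}(q)$. In an extension by a generic filter containing it, $A_\lambda=\bigcap_{\xi<\lambda}A_\xi$ contains $0$. Given $N$, choose $\eta<\lambda$ such that $\nu(\xi)\ge N$ for all $\xi\in S\cap[\eta,\lambda)$. By induction on $\xi\in[\eta,\lambda]$, the first $N$ elements of $A_\eta$ remain in $A_\xi$. So $A_\lambda$ is infinite.

Thus $r$ forces that $\dot A_\delta$ is infinite and contains $0$. Apply (5.1). ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *Let $\delta>0$. Suppose $p\in\mathbb P_\delta$ forces that $\dot x\in2^\omega$ and that $\dot x\notin V[\dot G_\beta]$ for every $\beta<\delta$. Then there is a topological embedding $e:2^\omega\times\mathcal N\to2^\omega$ such that, for every $y\in2^\omega$ and every nonmeager Borel $C\subseteq\mathcal N$, some $r\le p$ forces $\dot x\in e[\{y\}\times C]$.*

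*Proof.* **Step 1: a fusion.** For a large regular $\theta$, take a countable $M\prec H(\theta)$ containing $\delta,\mathbb P_\delta,p,\dot x$. Let $S=M\cap\delta$, and write $S$ as an increasing union of finite sets $F_i$.

By elementarity, (I2) and Lemma 5.2, we can choose $p_i\in M$ with $p_0=p$ and $p_{i+1}\le_{F_i,i}p_i$ so that:

- for each maximal antichain $A\in M$ of $\mathbb P_\delta$, some $p_i$ is compatible with only countably many members of $A$, which then all lie in $M$;
- for each $\xi\in S$, there is a $\mathbb P_\xi$-name $\dot R_\xi\in M$ such that some $p_i$ forces that $\dot R_\xi$ decodes $\dot m_\xi$ from $\dot x$.

The supports of the $p_i$ lie in $S$. Let $q$ be their fusion. It is $(M,\mathbb P_\delta)$-generic. Write $\dot c=(\dot c^{\,q}_\xi)_{\xi\in S}$. For $c\in\mathcal N^S$, write $c{\restriction}\eta$ for its restriction to $S\cap\eta$.

**Step 2: Borel reading.** We claim the following. If $\eta\in S\cup\{\delta\}$ and $\dot a\in M$ is a $\mathbb P_\eta$-name for a set of hereditarily finite sets, then there is a Borel function $\varphi$ on $\mathcal N^{S\cap\eta}$ with $q\Vdash\dot a=\varphi(\dot c{\restriction}\eta)$.

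We induct on $\eta$. For $\xi\in S\cap\eta$, apply the induction hypothesis to the names $p_i(\xi)$ and intersect the values. This gives a Borel function $T_\xi$ with
$$q\Vdash\ q(\xi)=T_\xi(\dot c{\restriction}\xi)\ \text{ and }\ \dot m_\xi=T_\xi(\dot c{\restriction}\xi)\langle\dot c_\xi\rangle.\tag{6.1}$$
Being a Miller tree is a Borel condition, so we may assume that all values of $T_\xi$ are Miller trees.

For every $r\in\mathbb P_\eta$ and every generic $G_\eta$,
$$r\in G_\eta\iff m_\xi\in[r(\xi)^{G_\xi}]\text{ for all }\xi\in\mathrm{supp}(r).\tag{6.2}$$
The forward implication is clear. For the converse, suppose $s\not\le r$. For some $\xi$ we can strengthen $s{\restriction}\xi$ to force a particular node $t$ into $s(\xi)\setminus r(\xi)$. Replacing $s(\xi)$ by $s(\xi)_t$ then forces the right side to fail. So the conditions that extend $r$ or force the right side to fail are dense, which proves (6.2).

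If $r\in\mathbb P_\eta\cap M$, then $\mathrm{supp}(r)\subseteq S\cap\eta$, and the induction hypothesis applies to the names $r(\xi)$ on this support. By (6.1) and (6.2), $q$ forces "$r\in\dot G_\eta$" to be equivalent to a fixed Borel condition on $\dot c{\restriction}\eta$.

By genericity, $q$ forces that $k\in\dot a$ holds exactly when some $r\in\dot G_\eta\cap M$ forces it. This is a countable disjunction of Borel conditions, and the claim follows.

**Step 3: an embedding on a comeager set.** Step 2 gives Borel functions $\Phi:\mathcal N^S\to2^\omega$ and $R_\xi,T_\xi$, for $\xi\in S$, such that (6.1) holds and
$$q\Vdash\ \dot x=\Phi(\dot c)\ \text{ and }\ \dot R_\xi=R_\xi(\dot c{\restriction}\xi).$$
The values of $R_\xi$ lie in the Cantor space $\mathcal P(2^{<\omega}\times\omega^{<\omega})$. We identify a value $T$ of $T_\xi$ with the map $\sigma\mapsto T\langle\sigma\rangle$. This is a point of the Polish space $(\omega^{<\omega})^{\omega^{<\omega}}$, and $T_\xi$ remains Borel.

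The condition $q$ forces $\dot c$ into the Borel set
$$B=\{c:\ R_\xi(c{\restriction}\xi)\text{ decodes }T_\xi(c{\restriction}\xi)\langle c_\xi\rangle\text{ from }\Phi(c),\text{ for all }\xi\in S\}.$$
By Lemma 5.3, $B$ is comeager.

Every Borel function between Polish spaces has a continuous restriction to a comeager set. Preimages of comeager sets under coordinate projections are comeager. So there is a comeager $Z\subseteq B$ such that $\Phi{\restriction}Z$ is continuous and, for each $\xi\in S$, the restrictions of $R_\xi$ and $T_\xi$ to $\{c{\restriction}\xi:c\in Z\}$ are continuous.

We show that $\Phi{\restriction}Z$ is an embedding. Suppose $c^k,c\in Z$ and $\Phi(c^k)\to\Phi(c)$. We prove $c^k_\xi\to c_\xi$ by induction on $\xi\in S$. The induction hypothesis gives $c^k{\restriction}\xi\to c{\restriction}\xi$. Hence
$$R^k:=R_\xi(c^k{\restriction}\xi)\to R:=R_\xi(c{\restriction}\xi),\qquad T^k:=T_\xi(c^k{\restriction}\xi)\to T:=T_\xi(c{\restriction}\xi).$$
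Let $\sigma$ be a finite initial segment of $c_\xi$. Since $c\in B$, there is $(v,t)\in R$ with $v\subseteq\Phi(c)$ and $T\langle\sigma\rangle\subseteq t$. For all large $k$ we have $v\subseteq\Phi(c^k)$, $(v,t)\in R^k$ and $T^k\langle\sigma\rangle=T\langle\sigma\rangle$. Since $c^k\in B$, it follows that
$$T^k\langle\sigma\rangle\subseteq t\subseteq T^k\langle c^k_\xi\rangle,$$
so $\sigma\subseteq c^k_\xi$. This completes the induction.

Thus $c^k\to c$. Applied to constant sequences, this shows that $\Phi{\restriction}Z$ is injective. In general it shows that the inverse is continuous.

**Step 4: a rectangle.** Note that $0\in S$. Define a homeomorphism $h:2^\omega\times\mathcal N^S\to\mathcal N^S$ by
$$h(y,c)_0(i)=2c_0(i)+y(i),\qquad h(y,c)_\xi=c_\xi\quad(\xi>0).$$
The comeager set $h^{-1}[Z]$ contains a rectangle $P\times Y$, where $P\subseteq2^\omega$ is a nonempty perfect set and $Y$ is a dense $G_\delta$ subset of $\mathcal N^S$. We recall the proof of this known fact.

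Let $\mathcal K$ be the space of nonempty compact subsets of $2^\omega$. For a dense open $O\subseteq2^\omega\times\mathcal N^S$, the set
$$\{(K,c)\in\mathcal K\times\mathcal N^S:K\times\{c\}\subseteq O\}$$
is open, by compactness. It is also dense: given nonempty open sets $U_1,\dots,U_l\subseteq2^\omega$ and $W\subseteq\mathcal N^S$, shrink them in turn until every $U_j\times W$ lies in $O$, and let $K$ consist of one point from each $U_j$. By the Kuratowski–Ulam theorem, for comeager many $K$ there are comeager many $c$ with $K\times\{c\}\subseteq h^{-1}[Z]$. Comeager many $K$ are perfect, so $P$ and $Y$ exist.

The set $P$ is homeomorphic to $2^\omega$. The space $Y$ is nonempty, Polish and zero-dimensional, and its compact subsets have empty interior. So it is homeomorphic to $\mathcal N$ [Ke, Theorem 7.7]. It therefore suffices to verify the proposition for the embedding
$$e=(\Phi\circ h){\restriction}(P\times Y).$$

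Let $y\in P$, and let $C\subseteq Y$ be Borel and nonmeager in $Y$. Then $C$ is nonmeager in $\mathcal N^S$. Obtain $q^y\le q$ by replacing $q(0)$ with the Miller subtree whose branches are the reals $q(0)\langle2z+y\rangle$, for $z\in\mathcal N$. Then $q^y(0)\langle z\rangle=q(0)\langle2z+y\rangle$, and so
$$q^y\Vdash\dot c=h\bigl(y,(\dot c^{\,q^y}_\xi)_{\xi\in S}\bigr).$$
By Lemma 5.3, some $r\le q^y$ forces $(\dot c^{\,q^y}_\xi)_{\xi\in S}\in C$. This $r$ forces $\dot x=\Phi(\dot c)\in e[\{y\}\times C]$. ∎

*Proof of Theorem A.* Each of (2) and (3) implies $|X|=\mathfrak c$. Theorem B shows that (1) implies (3). It remains to show that (1) implies (2).

Suppose $|X|=\omega_2$ in $V[G]$ and (2) fails. For every Borel code of an embedding $e:2^\omega\times\mathcal N\to2^\omega$, choose $y_e\in2^\omega$ and a code of a nonmeager Borel set $C_e\subseteq\mathcal N$ such that
$$X\cap e[\{y_e\}\times C_e]=\emptyset.\tag{6.3}$$
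Being an embedding is a $\Pi^1_1$ property of the code: it says that $a_k\to a$ if and only if $e(a_k)\to e(a)$. So it is absolute.

By (S2), there is $\alpha<\omega_2$ such that the restriction of $e\mapsto(y_e,C_e)$ to codes in $V[G_\alpha]$ belongs to $V[G_\alpha]$. By (S1), we may regard $V[G_\alpha]$ as the ground model $V$.

Choose $x\in X\setminus V$, and let $\delta>0$ be least with $x\in V[G_\delta]$. Take a $\mathbb P_\delta$-name $\dot x$ for $x$, and $p\in G_\delta$ satisfying the hypothesis of Proposition 6.1. Consider the conditions $r$ such that, for some embedding $e$ coded in $V$,
$$r\Vdash\dot x\in e[\{y_e\}\times C_e].$$
This set of conditions belongs to $V$. By Proposition 6.1 it is dense below $p$. So it meets $G_\delta$, which contradicts (6.3). ∎

## 7. Proof of Theorem C

Recall that an *$\omega$-cover* of $Y$ is a family such that no member contains $Y$, but every finite subset of $Y$ lies in some member. The set $Y$ is a *$\gamma$-set* if every open $\omega$-cover of $Y$ has an infinite subfamily such that each point of $Y$ lies in all but finitely many of its members.

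We use a variant of Hechler's forcing for adding an almost disjoint family [He]. It produces a generalized tower in the sense of [SW]. The proof of (c) uses an idea of Galvin and Miller [GM].

**The forcing.** In $V$, form a bipartite graph with vertex set
$$W=\kappa\sqcup\{v_C:C\in[\kappa]^{\omega}\},$$
joining $\xi$ to $v_C$ exactly when $\xi\notin C$.

A condition consists of a finite $F_p\subseteq W$, a number $n_p$, and a function $p:F_p\times n_p\to2$. Put $q\le p$ if $F_q\supseteq F_p$, $n_q\ge n_p$, $q\supseteq p$, and there are no adjacent $u,v\in F_p$ and $i\in[n_p,n_q)$ with $q(u,i)=q(v,i)=1$. Call this forcing $\mathbb H$.

Two conditions of equal height that agree on their common rows are compatible. So $\mathbb H$ is ccc, by the $\Delta$-system lemma.

For $S\subseteq W$, let $\mathbb H_S$ consist of the conditions with $F_p\subseteq S$. If $r\in\mathbb H_S$ extends the restriction of $p$ to the rows in $S$, then padding the other rows of $p$ with zeros gives a common extension of $p$ and $r$. Hence $\mathbb H_S$ is a complete suborder of $\mathbb H$.

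Let $G$ be generic, and let $G_S=G\cap\mathbb H_S$. For $v\in W$, put
$$x_v=\{i:p(v,i)=1\text{ for some }p\in G\}.$$
By density, these sets are infinite and distinct, and $x_u\cap x_v$ is finite for adjacent $u,v$. Let $X=\{x_\xi:\xi<\kappa\}$.

Call a countable $S\subseteq W$ in $V$ *good* if $C=S\cap\kappa$ is infinite and $v_C\notin S$. Every countable $S_0$ in $V$ is contained in a good set: choose a countably infinite $C\supseteq S_0\cap\kappa$ with $v_C\notin S_0$, and take $S_0\cup C$. By ccc, every real therefore lies in $V[G_S]$ for some good $S$.

**Claim.** *Let $S$ be good, and let $k_0<k_1<\cdots$ be a sequence in $V[G_S]$. Then there is an infinite $B\subseteq\omega$ such that, for every $\xi\in\kappa\setminus S$,*
$$x_\xi\cap[k_n,k_{n+1})=\emptyset\quad\text{for all but finitely many }n\in B.$$

*Proof.* Let $v=v_{S\cap\kappa}$ and $B=\{n:[k_n,k_{n+1})\subseteq x_v\}$. Every $\xi\in\kappa\setminus S$ is adjacent to $v$, so it suffices to show that $B$ is infinite.

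Fix an $\mathbb H_S$-name for the sequence, forced to be strictly increasing. Let $p$ be a condition with $v\in F_p$, and let $n\ge n_p$. In $\mathbb H_S$, extend the restriction of $p$ to a condition $r$ that decides $k_n$ and $k_{n+1}$ and has $n_r\ge k_{n+1}$.

Complete $p\cup r$ on $[n_p,n_r)$ by putting ones in row $v$ and zeros in the other rows of $F_p\setminus S$. Since $v$ has no neighbour in $S$, this is a common extension of $p$ and $r$. It forces $n\in B$, because $k_n\ge n\ge n_p$. By density, $B$ is infinite. ∎

**Proof of (a) and (b).** Given $f$, take a good $S$ with $f\in V[G_S]$. In that model choose an increasing sequence with $k_{n+1}>f(k_n)$. Let $B$ be as in the Claim, and put $A=\{k_n:n\in B\}$.

If an infinite set $x$ misses $[k_n,k_{n+1})$, then $x(k_n)\ge k_n$ implies $x(k_n)\ge k_{n+1}>f(k_n)$. Hence
$$A\subseteq^*\{i:x_\xi(i)>f(i)\}\qquad\text{for all }\xi\in\kappa\setminus S.$$
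This proves (a).

For (b), consider $A$ together with the sets $\{i:x_\xi(i)>f(i)\}$, for those $\xi\in S\cap\kappa$ with $x_\xi\not\le^*f$. These are countably many infinite sets. Choose $g$ so that each of them meets all but finitely many intervals $[g(n),g(n+1))$.

**Proof of (c).** Let $\mathcal U$ be an $\omega$-cover of $X\cup\mathrm{Fin}$ by open subsets of $\mathcal P(\omega)$. By second countability, we may assume that $\mathcal U$ is countable. Take a good $S$ such that $V[G_S]$ contains a sequence of codes for its members. The set $Y=\mathrm{Fin}\cup\{x_\xi:\xi\in S\cap\kappa\}$ is countable in $V[G_S]$. Fix an enumeration of it there.

Work in $V[G_S]$, and put $k_0=0$. Given $k_n$, choose $U_n\in\mathcal U$ containing the first $n$ points of $Y$ and all subsets of $k_n$. Since $U_n$ is open, there is $k_{n+1}>k_n$ such that every $x$ missing $[k_n,k_{n+1})$ lies in $U_n$. This inclusion persists in $V[G]$.

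Let $B$ be as in the Claim. Every point of $X\cup\mathrm{Fin}$ lies in $U_n$ for all but finitely many $n\in B$. No $U_n$ contains $X\cup\mathrm{Fin}$, so no set occurs infinitely often in $(U_n)_{n\in B}$. Thus $\{U_n:n\in B\}$ is the required infinite subfamily. ∎

## References

- [Ab] U. Abraham, *Proper forcing*, in: Handbook of Set Theory, Springer, 2010.
- [Ba] T. Bartoszyński, *On perfectly meager sets*, Proc. Amer. Math. Soc. 130 (2002).
- [BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- [Bau] J. Baumgartner, *Iterated forcing*, in: Surveys in Set Theory, LMS Lecture Note Series 87, 1983.
- [BS] A. Blass, S. Shelah, *There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin–Keisler ordering may be downward directed*, Ann. Pure Appl. Logic 33 (1987).
- [CP] K. Ciesielski, J. Pawlikowski, *The Covering Property Axiom, CPA*, Cambridge University Press, 2004.
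- [GM] F. Galvin, A. W. Miller, *$\gamma$-sets and other singular sets of real numbers*, Topology Appl. 17 (1984).
- [Go] T. Goto, *Forcing and cardinal invariants of universally null sets*, arXiv:2607.12936.
- [HSZ1] V. Haberl, P. Szewczak, L. Zdomskyy, *Concentrated sets and $\gamma$-sets in the Miller model*, arXiv:2310.03864.
- [HSZ2] V. Haberl, P. Szewczak, L. Zdomskyy, *Universally meager sets in the Miller model and similar ones*, arXiv:2512.15490.
- [He] S. Hechler, *Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families*, General Topology Appl. 2 (1972).
- [Ka] V. Kanovei, *On non-wellfounded iterations of the perfect set forcing*, J. Symbolic Logic 64 (1999).
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [La] R. Laver, *On the consistency of Borel's conjecture*, Acta Math. 137 (1976).
- [Mi1] A. W. Miller, *Mapping a set of reals onto the reals*, J. Symbolic Logic 48 (1983).
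- [Mi2] A. W. Miller, *Rational perfect set forcing*, Contemp. Math. 31 (1984).
- [MT] A. W. Miller, B. Tsaban, *Point-cofinite covers in the Laver model*, Proc. Amer. Math. Soc. 138 (2010).
- [SW] P. Szewczak, M. Włudecka, *Unbounded towers and products*, Ann. Pure Appl. Logic 172 (2021).
- [Ts] B. Tsaban, *Menger's and Hurewicz's Problems: Solutions from "The Book" and refinements*, arXiv:0909.5645.
- [Za] J. Zapletal, *Forcing Idealized*, Cambridge University Press, 2008.
- [Zd] L. Zdomskyy, *Products of Menger spaces in the Miller model*, Adv. Math. 335 (2018).
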